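\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}

\title{Chernoff's density is log-concave: a proof without Airy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balabdaoui and Wellner that
$\argmax\{W(t)-ct^2\}$ has a log-concave density. On a randomly shifted grid, the
maximizer has a density proportional to the Gaussian measure of a section of a
convex set, and Pr\'ekopa's theorem applies. No formula for Chernoff's density is
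used. The same convexity, combined with Chernoff's formula and Brownian scaling,
also yields strong log-concavity.

\medskip\noindent
\emph{Keywords:} Brownian motion; Chernoff's distribution; log-concave; parabolic
drift; Pr\'ekopa's theorem; stationary increments; strongly log-concave.
\end{abstract}

\section{Introduction: Two maximization problems}\label{sec:intro}

Consider two ways of perturbing a parabola by Gaussian noise. Fix $c>0$.

In the first, the noise is a line with standard normal slope $\xi$. Then
\[
\argmax_{t\in\RR}\{\xi t-ct^2\}=\xi/(2c)
\]
is normal, so its density is log-concave. This is the problem that appears in the
limit when an estimator maximizes a smooth criterion.

In the second, the noise is a two-sided standard Brownian motion $W$ with
$W(0)=0$, and the maximizer is
\[
Z_c=\argmax_{t\in\RR}\{W(t)-ct^2\}.
\]
By Brownian scaling $Z_c$ has the law of $c^{-2/3}Z_1$, and the density of $Z_1$
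is known as Chernoff's density. It describes the limiting behavior, at rate
$n^{1/3}$, of estimators of
\begin{itemize}
\item a mode: Chernoff \cite{Ch};
\item a monotone density: Prakasa Rao \cite{PR};
\item a monotone regression function: Brunk \cite{Br}.
\end{itemize}
Kim and Pollard \cite{KP} give a general theory of such limits.

Groeneboom \cite{Gr} expressed the density of $Z_c$ through the Airy function
$\Ai$ (see also Daniels and Skyrme \cite{DS}):
\begin{equation}\label{eq:airy}
f_{Z_c}(t)=\tfrac12 g_c(t)g_c(-t),\qquad
g_c(t)=\frac{(2/c)^{1/3}}{2\pi}\int_{-\infty}^{\infty}
\frac{e^{-iut}}{\Ai(i(2c^2)^{-1/3}u)}\dd u .
\end{equation}
Balabdaoui and Wellner \cite{BW} proved that $f_{Z_c}$ is log-concave. Their proof
starts from \eqref{eq:airy}, factors $\Ai$ over its zeros \cite{MS}, and applies
Schoenberg's characterization of P\'olya frequency functions \cite{Sch} to $g_c$.
They also represent $g_c$, after normalization, as the density of an infinite
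series of centered exponential variables, up to a shift and a sign. Zhang and Zhou
\cite{ZZ} work with this series, whose log-concavity follows by convolution and
passage to the limit, and prove that $f_{Z_1}$ is strongly log-concave. Both routes
depend on \eqref{eq:airy}, which is itself a substantial theorem (see Groeneboom,
Lalley and Temme \cite{GLT}), and on the Hadamard product of $\Ai$.

Our aim is to deduce log-concavity from the definition of $Z_c$. The point $t$ is a
maximizer exactly when
\begin{equation}\label{eq:idea}
W(t+s)-W(t)\le cs^2+2cts\qquad\text{for all }s.
\end{equation}
As a process in $s$, the left side has a Gaussian law that does not depend on $t$.
The right side is affine in $t$. So the probability of \eqref{eq:idea} is
log-concave in $t$, by Pr\'ekopa's theorem. This probability is zero when $s$
ranges over $\RR$. When $s$ ranges over a grid, however, it is a constant multiple
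of the density of an approximation to $Z_c$.

The ingredients are familiar. That Gaussian non-crossing probabilities are
log-concave in the boundary is a standard consequence of the work of Pr\'ekopa
\cite{Pr} and Borell \cite{Bo74}; see, for example, Mallein and Mi{\l}o\'s
\cite[Lemma~2.6]{MM}. Chernoff \cite{Ch} already related the location of the
maximum to non-crossing probabilities. For other processes with stationary
increments this link is used by Molchan \cite{Mo} and by Aurzada and Helmer
\cite{AH}, and similar probabilities on grids occur in the work of Dieker and Yakir
\cite{DY} on Pickands' constants. We have not seen these ideas combined to prove
log-concavity of the law of a maximizer.

Section~\ref{sec:lc} contains the whole proof. Section~\ref{sec:slc}, which is not
needed for it, gives a new proof of strong log-concavity. Section~\ref{sec:disc}
discusses other Gaussian processes and some open questions.

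\section{Chernoff's density is a limit of log-concave densities}\label{sec:lc}

A function $F:\RR^d\to[0,\infty)$ is \emph{log-concave} if
\begin{equation}\label{eq:lc}
F(\theta x+(1-\theta)y)\ge F(x)^\theta F(y)^{1-\theta}
\qquad\text{for all }x,y\in\RR^d,\ 0<\theta<1.
\end{equation}
Normal densities and indicators of convex sets are log-concave. Products, affine
changes of variable and finite pointwise limits preserve \eqref{eq:lc}. For
densities on $\RR$, log-concavity is the same as being a P\'olya frequency function
of order two, written $\mathrm{PF}_2$ \cite[Proposition~2.3]{SW}.

\begin{theorem}[Balabdaoui and Wellner]\label{thm:main}
For every $c>0$, $Z_c$ has a log-concave density. In particular, the function
$f_{Z_c}$ in \eqref{eq:airy} is log-concave, that is, $\mathrm{PF}_2$.
\end{theorem}

We quote two basic facts about log-concavity. The first is
\cite[Theorem~6]{Pr}. For the second see \cite{Bo74,Bo75}, or
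\cite[Theorem~2.7 and Proposition~3.6]{SW}.

\begin{theorem}[Pr\'ekopa]\label{thm:prekopa}
If $F$ is log-concave on $\RR^d\times\RR^m$ and $F(x,\cdot)$ is integrable for each
$x$, then $x\mapsto\int F(x,y)\dd y$ is log-concave.
\end{theorem}

\begin{theorem}[Weak limits]\label{thm:limit}
If real random variables with log-concave densities converge in distribution to a
random variable that is not almost surely constant, then the limit has a
log-concave density.
\end{theorem}

For $S\subset\RR$, define the non-crossing probability
\[
B_S(a,c,\eps)=P\bigl(W(s)\le cs^2+2as+\eps\ \text{ for all }s\in S\bigr).
\]

\begin{proposition}\label{prop:barrier}
The function $B_S$ is log-concave on $\RR^3$.
\end{proposition}

\begin{proof}
If $S$ is finite, write $(W(s))_{s\in S}=M\xi$, where $M$ is a matrix and $\xi$ has
the standard normal density $\phi_m$ on $\RR^m$. The set
\[
C=\{(a,c,\eps,y):(My)_s\le cs^2+2as+\eps\ \text{ for all }s\in S\}
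\]
is defined by linear inequalities, so it is convex. Hence
$B_S(a,c,\eps)=\int 1_C(a,c,\eps,y)\phi_m(y)\dd y$ is log-concave by
Theorem~\ref{thm:prekopa}. For general $S$, take finite sets $S_n$ increasing to a
dense subset of $S$. Since $W$ is continuous, $B_{S_n}\downarrow B_S$.
\end{proof}

Now fix $c>0$ and put $X(t)=W(t)-ct^2$. Almost surely, $X$ is continuous and tends
to $-\infty$ as $|t|\to\infty$, so it attains its maximum over every nonempty closed
set $A$. For each fixed $A$ the maximizer is almost surely unique. Indeed, two
maximizers would be separated by rationals $q<r$ for which
\[
\max_{A\cap[r,\infty)}X-\max_{A\cap(-\infty,q]}X=0 .
\]
The left side is the sum of the normal variable $X(r)-X(q)$ and a variable
independent of it, so it vanishes with probability zero.

Let $U$ be uniform on $[0,1]$ and independent of $W$. For $h>0$, let $T_h$ be the
maximizer of $X$ over the shifted grid $h(U+\ZZ)$.

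\begin{proposition}\label{prop:grid}
The variable $T_h$ has density $p_h/h$, where $p_h(t)=B_{h\ZZ}(ct,c,0)$. Moreover,
$T_h\to Z_c$ almost surely as $h\downarrow0$.
\end{proposition}

\begin{proof}
A point $t$ maximizes $X$ over $t+h\ZZ$ if and only if the inequality in
\eqref{eq:idea} holds for all $s\in h\ZZ$. Since $W(t+\cdot)-W(t)$ has the law of
$W$, this event has probability $p_h(t)$. Conditioning on $U$ therefore gives, for
every Borel set $D$,
\[
P(T_h\in D)=\int_0^1\sum_{j\in\ZZ}(1_Dp_h)\bigl(h(u+j)\bigr)\dd u
=\frac1h\int_D p_h(t)\dd t .
\]
The grid has a point within $h$ of $Z_c$, so $X(T_h)\to X(Z_c)$ by continuity. For
each $\delta>0$, the maximum of $X$ over $\{t:|t-Z_c|\ge\delta\}$ is attained and is
strictly less than $X(Z_c)$. Hence $|T_h-Z_c|<\delta$ for all small $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:barrier} and~\ref{prop:grid}, the variables $T_h$ have
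log-concave densities and converge to $Z_c$. The limit is not constant, because
\[
P(Z_c=t)\le P\bigl(X(t+1)\le X(t)\bigr)<1\qquad\text{for every }t.
\]
By Theorem~\ref{thm:limit}, $Z_c$ has a log-concave density.

Any continuous version of the density, such as \eqref{eq:airy}, agrees with this
one almost everywhere. For each $\theta$ it thus satisfies \eqref{eq:lc} for almost
every $(x,y)$, and by continuity for all $(x,y)$.
\end{proof}

If one takes as known that $Z_c$ has a continuous density, as \cite{BW} does, then
even Theorem~\ref{thm:limit} can be dropped. In that case
Proposition~\ref{prop:grid} gives
\[
f_{Z_c}(t)=\lim_{\delta\downarrow0}\,\lim_{h\downarrow0}\,
\frac1{\delta h}\int_0^\delta p_h(t+u)\dd u,
\]
and each integral is log-concave in $t$ by Theorem~\ref{thm:prekopa}.

\section{Does the argument give strong log-concavity?}\label{sec:slc}

So far we have varied only the slope of the boundary in
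Proposition~\ref{prop:barrier}. Varying its curvature as well gives the following
result, conjectured in \cite{BW} and first proved in \cite{ZZ}. Write $f=f_{Z_1}$
and $g=g_1$.

\begin{theorem}[Zhang and Zhou]\label{thm:strong}
Chernoff's density is strongly log-concave: $\inf_{t\in\RR}(-\log f)''(t)>0$.
\end{theorem}

In this section we do use the formulas of Chernoff \cite{Ch} and Groeneboom
\cite{Gr}; see \cite[Theorem~3.1(i) and Corollary~3.2]{GLT}. They state that the
limit
\[
k(t)=\lim_{\eps\downarrow0}\eps^{-1}B_{[0,\infty)}(t,1,\eps)
\]
exists for every $t$, and that
\begin{equation}\label{eq:chernoff}
f(t)=\tfrac12k(t)k(-t),\qquad k(t)=e^{2t^3/3}g(t).
\end{equation}
About $g$ we need only that it is bounded and smooth. This holds because the
integrand in \eqref{eq:airy} decays faster than any power of $|u|$.

Proposition~\ref{prop:barrier} shows at once that $k$ is log-concave. By
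\eqref{eq:chernoff}, this is a second proof of Theorem~\ref{thm:main} for a reader
who grants Chernoff's formula.

Next, $k$ is positive. For every $y$, the difference $X(y+1)-\max_{t\le y}X(t)$ is a
normal variable plus an independent one, so $P(Z_1>y)>0$. The set $\{f>0\}$ is
therefore an unbounded symmetric interval, that is, all of $\RR$. Thus
$\ell=\log k$ is smooth and concave.

\begin{proposition}\label{prop:ode}
For all $t\in\RR$, we have $-\ell''(t)\bigl(3-2t\ell'(t)\bigr)\ge\ell'(t)^2$.
\end{proposition}

\begin{proof}
For $c>0$, the process $s\mapsto c^{-1/3}W(c^{2/3}s)$ has the law of $W$. Hence
\[
B_{[0,\infty)}(a,c,\eps)=B_{[0,\infty)}(ac^{-1/3},1,c^{1/3}\eps).
\]
Divide by $\eps$ and let $\eps\downarrow0$. The limit is $c^{1/3}k(ac^{-1/3})$, so by
Proposition~\ref{prop:barrier} the function
\[
L(a,c)=\tfrac13\log c+\ell(ac^{-1/3})
\]
is concave on $\RR\times(0,\infty)$. At $(a,c)=(t,1)$, with the derivatives of
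$\ell$ evaluated at $t$,
\[
L_{aa}=\ell'',\qquad L_{ac}=-\tfrac13(\ell'+t\ell''),\qquad
L_{cc}=\tfrac19(-3+4t\ell'+t^2\ell'').
\]
The Hessian is negative semidefinite, and so
\[
0\le9(L_{aa}L_{cc}-L_{ac}^2)=-\ell''(3-2t\ell')-(\ell')^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For $t,\eps>0$, the classical formula for a linear boundary gives
\[
B_{[0,\infty)}(t,1,\eps)\ge B_{[0,\infty)}(t,0,\eps)=1-e^{-4t\eps},
\]
so $k(t)\ge4t$. The concave function $\ell$ is thus unbounded above on
$[0,\infty)$, which forces $\ell'(t)\ge\ell'(0)>0$ for $t\le0$. Since $g$ is
bounded, concavity and \eqref{eq:chernoff} also give a constant $C$ such that
\[
\ell'(t)\ge\frac{\ell(0)-\ell(t)}{|t|}\ge\frac23t^2-\frac{C}{|t|}
\qquad\text{for }t<0 .
\]
Together these bounds show that, for some $\kappa>0$, we have
$\ell'(t)\ge\kappa(1+|t|)$ for all $t\le0$. For such $t$,
Proposition~\ref{prop:ode} yields
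\[
-\ell''(t)\ge\Bigl(\frac3{\ell'(t)^2}+\frac{2|t|}{\ell'(t)}\Bigr)^{-1}
\ge\frac{\kappa^2}{3+2\kappa}.
\]
Finally, for every $t\in\RR$,
\[
(-\log f)''(t)=-\ell''(t)-\ell''(-t)\ge-\ell''(-|t|)\ge\frac{\kappa^2}{3+2\kappa}.
\qedhere
\]
\end{proof}

By \eqref{eq:chernoff}, concavity of $\ell$ is the same as the inequality
$(-\log g)''(t)\ge4t$. This inequality is one of the two main steps in \cite{ZZ},
where it is derived from an Airy convolution identity of Menon and Srinivasan
\cite{MeS}. Proposition~\ref{prop:barrier} explains it without calculation.

\section{Discussion and open problems}\label{sec:disc}

Section~\ref{sec:lc} used the independence of Brownian increments only to show that
maximizers are unique. It therefore proves a more general statement.

\begin{corollary}\label{cor:general}
Let $G$ be a centered Gaussian process on $\RR$ with continuous paths and
stationary increments. Suppose that $G(0)=0$, that $\Var G(s)>0$ for $s\ne0$, and
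that $G(t)=o(t^2)$ almost surely as $|t|\to\infty$. Then
$\argmax_t\{G(t)-ct^2\}$ has a log-concave density for every $c>0$.
\end{corollary}

\begin{proof}
By Kim and Pollard \cite[Lemma~2.6]{KP}, a continuous Gaussian process on a
$\sigma$-compact metric space, whose increments between distinct points have
positive variance, almost surely has at most one maximizer. With this in place of
our uniqueness argument, the proofs of Propositions~\ref{prop:barrier}
and~\ref{prop:grid} and of the first assertion of Theorem~\ref{thm:main} apply
unchanged to $G$.
\end{proof}

The corollary covers both problems of Section~\ref{sec:intro}, and fractional
Brownian motion of every Hurst index in $(0,1)$.

The Airy function approach gives information that ours does not. Balabdaoui and
Wellner show that the factor $g_c$ is a P\'olya frequency function of every order,
whereas our proof of Theorem~\ref{thm:main} bypasses $g_c$.

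Two questions remain.
\begin{itemize}
\item[(a)] Is $(-\log f)''$ smallest at $0$? This is the sharp form of
\cite[Conjecture~3.1]{BW}. Neither Section~\ref{sec:slc} nor \cite{ZZ} settles it.
\item[(b)] Is the density in Corollary~\ref{cor:general} strongly log-concave when
$G$ is a fractional Brownian motion? Scaling is still available, but the
factorization \eqref{eq:chernoff} relies on independent increments.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AH} Aurzada, F. and Helmer, M. (2026). Persistence probabilities of
fractional L\'evy fields indexed by hyperbolic space and other Riemannian manifolds.
arXiv:2608.17463.

\bibitem{BW} Balabdaoui, F. and Wellner, J.A. (2014). Chernoff's density is
log-concave. \emph{Bernoulli} \textbf{20} 231--244.

\bibitem{Bo74} Borell, C. (1974). Convex measures on locally convex spaces.
\emph{Ark. Mat.} \textbf{12} 239--252.

\bibitem{Bo75} Borell, C. (1975). Convex set functions in $d$-space.
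\emph{Period. Math. Hungar.} \textbf{6} 111--136.

\bibitem{Br} Brunk, H.D. (1970). Estimation of isotonic regression. In
\emph{Nonparametric Techniques in Statistical Inference} 177--197. Cambridge Univ.
Press.

\bibitem{Ch} Chernoff, H. (1964). Estimation of the mode. \emph{Ann. Inst. Statist.
Math.} \textbf{16} 31--41.

\bibitem{DS} Daniels, H.E. and Skyrme, T.H.R. (1985). The maximum of a random walk
whose mean path has a maximum. \emph{Adv. in Appl. Probab.} \textbf{17} 85--99.

\bibitem{DY} Dieker, A.B. and Yakir, B. (2014). On asymptotic constants in the
theory of extremes for Gaussian processes. \emph{Bernoulli} \textbf{20} 1600--1619.

\bibitem{Gr} Groeneboom, P. (1989). Brownian motion with a parabolic drift and Airy
functions. \emph{Probab. Theory Related Fields} \textbf{81} 79--109.

\bibitem{GLT} Groeneboom, P., Lalley, S. and Temme, N. (2015). Chernoff's
distribution and differential equations of parabolic and Airy type. \emph{J. Math.
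Anal. Appl.} \textbf{423} 1804--1824. Numbering as in arXiv:1305.6053.

\bibitem{KP} Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann.
Statist.} \textbf{18} 191--219.

\bibitem{MM} Mallein, B. and Mi{\l}o\'s, P. (2015). Brownian motion and random walk
above quenched random wall. arXiv:1507.08578.

\bibitem{MeS} Menon, G. and Srinivasan, R. (2010). Kinetic theory and Lax equations
for shock clustering and Burgers turbulence. \emph{J. Stat. Phys.} \textbf{140}
1195--1223.

\bibitem{MS} Merkes, E.P. and Salmassi, M. (1997). On univalence of certain infinite
products. \emph{Complex Variables Theory Appl.} \textbf{33} 207--215.

\bibitem{Mo} Molchan, G.M. (1999). Maximum of a fractional Brownian motion:
probabilities of small values. \emph{Comm. Math. Phys.} \textbf{205} 97--111.

\bibitem{PR} Prakasa Rao, B.L.S. (1969). Estimation of a unimodal density.
\emph{Sankhy\=a Ser. A} \textbf{31} 23--36.

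\bibitem{Pr} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} \textbf{34} 335--343.

\bibitem{SW} Saumard, A. and Wellner, J.A. (2014). Log-concavity and strong
log-concavity: a review. \emph{Stat. Surv.} \textbf{8} 45--114.

\bibitem{Sch} Schoenberg, I.J. (1951). On P\'olya frequency functions. I. The totally
positive functions and their Laplace transforms. \emph{J. Analyse Math.} \textbf{1}
331--374.

\bibitem{ZZ} Zhang, X. and Zhou, Q. (2026). Chernoff's density is strongly
log-concave. arXiv:2607.18619.

\end{thebibliography}
\end{document}
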